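\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}_0}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\KH}{\mathfrak{H}}
\newcommand{\ew}{\varnothing}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}

\title[Strong property $(T)$ and isometric actions]{Strong property $(T)$ is not a fixed point property for isometric actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Delorme--Guichardet theorem describes property $(T)$ by the boundedness of isometric actions on Hilbert spaces.
We show that Lafforgue's strong property $(T)$ has no such description, whichever class of metric spaces is used.
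More precisely, every countable group embeds in a finitely generated simple group which is a product of finitely many conjugates of $\SL_3(\BF_3[x])$, and which has an affine action on a Hilbert space with subexponential growth and no fixed point.
This group has the fixed point property for all uniformly convex Banach spaces, but fails strong property $(T)$ already for Hilbert spaces.
In particular, strong property $(T)$ is not preserved by bounded generation.
\end{abstract}
\maketitle

\section{Introduction}

Kazhdan's property $(T)$ can be read off from the convolution algebra of a group: it says that a projection in the full group $C^*$-algebra splits off the trivial representation.
It owes much of its usefulness to a second description, the Delorme--Guichardet theorem (see \cite[Theorem 2.12.4]{BHV}):
\begin{quotation}
a countable group has property $(T)$ exactly when its isometric actions on Hilbert spaces all have bounded orbits (equivalently, fixed points).
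\end{quotation}
In \cite{CLN}, Chen, Lau and Ng recast this theorem in terms of the one-sided Hochschild cohomology of the algebra $C_c(G)$, and set it beside parallel cohomological and fixed point descriptions of amenability and compactness.
We ask whether there is also a Delorme--Guichardet theorem for the principal strengthening of property $(T)$.

\medskip

This is \emph{strong property $(T)$}, introduced by Lafforgue in \cite{Laf08}.
It asks for a projection that splits off the invariant vectors in all Hilbert space representations of small exponential growth.
\emph{Strong Banach property $(T)$} asks the same for Banach spaces of non-trivial type (see \cite{Laf09}).
Higher rank lattices have strong property $(T)$ (see \cite{Laf08} and \cite{dlS-latt}), and this is one of the inputs in the work of Brown, Fisher and Hurtado on Zimmer's conjecture \cite{BFH}.

\medskip

Several results suggest that strong property $(T)$ might follow from fixed points for isometric actions, once sufficiently many Banach spaces are allowed.
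Strong Banach property $(T)$ implies the fixed point property of \cite{BFGM} for all uniformly convex spaces (see \cite{Laf09}).
The standard groups having property $(T)$ but not strong property $(T)$ are the infinite hyperbolic Kazhdan groups (see \cite{Laf08}), and these act properly on some $\ell^p$ (see \cite{Yu}).
Higher rank lattices, on the other hand, have fixed points on all uniformly convex spaces (see \cite{Opp23} and \cite{dLdlS}).
Closest to our question, de la Salle \cite{dlS-loc} showed that for suitable classes of superreflexive spaces the fixed point property is equivalent to Oppenheim's robust property $(T)$ \cite{Opp17}, a variant of strong property $(T)$ for representations in which the generators are almost isometries.

\medskip

The answer is nevertheless negative.
It comes from the following embedding theorem.

\begin{thm}\label{thm:embed}
Let $\Lambda$ be a finitely generated group having an undistorted free subgroup of rank two, and let $\Gamma$ be a countable group.
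There is a finitely generated group $G$, containing $\Lambda$ and $\Gamma$, with the following properties.
\begin{enumerate}
\item[(G1)] $G=\Lambda_1\Lambda_2\cdots\Lambda_n$ for finitely many conjugates $\Lambda_i$ of $\Lambda$.
\item[(G2)] $G$ has an affine action on a Hilbert space, without fixed point, whose linear part has subexponential growth.
\item[(G3)] $G$ does not have strong property $(T)$.
\item[(G4)] $G$ is simple if $\Lambda$ is perfect.
\end{enumerate}
\end{thm}

Taking for $\Lambda$ a higher rank lattice, we obtain our main result.

\begin{thm}\label{thm:main}
(a) Every countable group embeds in a finitely generated simple group $G$ with the following properties.
\begin{enumerate}
\item[(F1)] An affine action of $G$ with uniformly bounded linear part on a Banach space of non-trivial type has bounded orbits. It has a fixed point if the space is also reflexive, and in particular if the space is uniformly convex.
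\item[(F2)] For every $C\geq 1$ there is $t>0$ such that every affine action of $G$ on a Hilbert space, with linear part satisfying $\|\pi(g)\|\leq Ce^{t|g|}$, has a fixed point.
\item[(F3)] $G$ does not have strong property $(T)$, and the number $t$ in (F2) cannot be chosen independently of $C$.
\end{enumerate}

\noindent
(b) There is no class $\mathcal X$ of metric spaces such that a finitely generated group has strong property $(T)$ if and only if all its isometric actions on members of $\mathcal X$ have bounded orbits.
The same holds for strong Banach property $(T)$.
\end{thm}

As far as we know, no finitely generated group with the fixed point property for all uniformly convex spaces was previously known to fail strong property $(T)$.

\medskip

The group $G$ permutes the vertices of a tree of infinite degree.
It is defined by a recursion in which a free subgroup of $\Lambda$ imitates, on a subtree, the action of the whole of $G$.
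This gives (G1).
The imitation runs at no more than half speed, and this forces $G$ to distort the tree subexponentially, which gives (G2).

Several ingredients have well-known ancestors.
Recursive definitions and length contraction come from self-similar groups (see \cite{Gri} and \cite{Nek}).
Infinite repetition, fragmentation and double commutators are standard for groups of homeomorphisms (see \cite{Mat}, \cite{CF} and \cite{Eps}).
Bounded generation as a source of fixed point properties goes back to Shalom \cite{Sha}.
Our Hilbert space is a tree version of the idea behind Lafforgue's representations of hyperbolic groups in \cite{Laf08}.

\section{Notations}

All groups are discrete, and $\BN=\{0,1,2,\dots\}$.
We write $|g|$, or $|g|_H$, for the word length in a group $H$ with a fixed finite generating set, and $[g,h]:=ghg^{-1}h^{-1}$.
A finitely generated subgroup $H$ of $\Lambda$ is \emph{undistorted} if there is $K$ with $|h|_H\leq K|h|_\Lambda$ $(h\in H)$.

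\medskip

A representation $\pi$ of $G$ by bounded operators extends linearly to a representation $\hat\pi$ of the algebra $C_c(G)$ of finitely supported functions.
The trivial representation gives the character $\varepsilon_G$.
We say that $\pi$ has \emph{subexponential growth} if for every $t>0$ there is $C$ with
\begin{equation}\label{eq:growth}
\|\pi(g)\|\leq Ce^{t|g|}\qquad(g\in G).
\end{equation}
From the definition of strong property $(T)$ in \cite{Laf08} we only need the following requirement.
\begin{enumerate}
\item[(ST)] There is $t>0$ such that, for every $C\geq 1$, there is a sequence $(f_n)$ in $C_c(G)$ for which $\hat\pi(f_n)$ converges to a projection onto the invariant vectors, for every Hilbert space representation $\pi$ satisfying \eqref{eq:growth}.
\end{enumerate}

\medskip

For an infinite set $A$ of \emph{letters}, $T$ denotes the set of finite words over $A$, including the empty word $\ew$.
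The length of a word $v$ is $|v|$.
If $v\neq\ew$, then $v^-$ is $v$ with its last letter removed.
Joining each $v\neq \ew$ to $v^-$ makes $T$ a tree, with path metric $d$.
The \emph{cone} at $v$ is $T_v:=\{vw:w\in T\}$.

The \emph{boundary} of $Y\subseteq T$ is
$$\partial Y:=\{v\neq\ew:\ 1_Y(v)\neq 1_Y(v^-)\}.$$
If $\partial Y$ is finite, then $1_Y\equiv 1_Y(\ew)+\sum_{v\in\partial Y}1_{T_v}$ modulo $2$.
Hence, for any permutation $g$ of $T$,
\begin{equation}\label{eq:subadd}
|\partial(gY)|\ \leq\ \sum_{v\in\partial Y}|\partial(gT_v)|.
\end{equation}
For a word $u\neq\ew$, the set $uY:=\{uy:y\in Y\}$ satisfies
\begin{equation}\label{eq:prefix}
|\partial(uY)|=|\partial Y|+1_Y(\ew).
\end{equation}
Note also that a non-empty set $Y$ with finite boundary contains a cone $T_v$ with $v\neq\ew$.
Indeed, if $y\in Y$, then $T_{ya}$ misses $\partial Y$ for all but finitely many letters $a$, and such a cone lies in $Y$.

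\section{A contracting $1$-cocycle and the group $G$}

Let $\Lambda$ and $\Gamma$ be as in Theorem \ref{thm:embed}.
Every countable group embeds in a finitely generated one \cite{HNN}, so we may assume that $\Gamma$ is finitely generated.
Fix finite symmetric generating sets $S_\Lambda$ and $S_\Gamma$, and form the finite set of symbols
$$\Sigma:=S_\Lambda\sqcup S_\Gamma\sqcup\{\sigma,\sigma^{-1},\tau\}.$$
It carries an involution $s\mapsto\bar s$, given by inversion and by $\bar\tau=\tau$.

\medskip

For a subgroup $F$ of $\Lambda$, we let $\Lambda$ act on the coset space $F\backslash\Lambda$ by $\lambda\cdot Fy:=Fy\lambda^{-1}$.

\begin{lem}\label{lem:cocycle}
There are a free subgroup $F\leq\Lambda$ with basis $\{x_s:s\in\Sigma\}$ and a map $c:\Lambda\times(F\backslash\Lambda)\to F$ such that $\Lambda$ acts faithfully on $F\backslash\Lambda$ and, for $\lambda,\mu\in\Lambda$, $z\in F\backslash\Lambda$ and $f\in F$,
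\begin{gather}
c(\lambda\mu,z)=c(\lambda,\mu\cdot z)\,c(\mu,z),\qquad c(f,F)=f,\label{eq:cocycle}\\
|c(\lambda,z)|_F\ \leq\ \tfrac12|\lambda|_\Lambda+1.\label{eq:half}
\end{gather}
\end{lem}

\begin{proof}
Let $H=\langle\alpha,\beta\rangle$ be a free subgroup of rank two with $|h|_H\leq K|h|_\Lambda$, and fix an integer $M\geq 2K$.
A reduced word of length $n$ in the elements $\alpha^i\beta^M\alpha^{-i}$ $(i\in\BZ)$ contains exactly $Mn$ letters $\beta^{\pm1}$ after reduction in $H$.
So these elements are free.
Those with $1\leq i\leq|\Sigma|$ form a basis of a subgroup $F$ with $|f|_F\leq\frac12|f|_\Lambda$ $(f\in F)$.
The conjugate of $F$ by $\alpha^{|\Sigma|}$ meets $F$ trivially, so the action on $F\backslash\Lambda$ is faithful.

Let $X$ be the Cayley tree of $F$.
By Lemma \ref{lem:retract}, there is an $F$-equivariant map $p:\Lambda\to X$, equal to the identity on $F$, with $d_X(p(y),p(y'))\leq\frac12|y^{-1}y'|_\Lambda$.
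Let $q(y)\in F$ be the vertex nearest to $p(y)$, where the midpoint of the edge from $f$ to $fx_s$ is assigned to $f$.
Then $q$ is $F$-equivariant, so
$$c(\lambda,Fy):=q(y\lambda^{-1})^{-1}q(y)$$
is well defined.
Equalities \eqref{eq:cocycle} are immediate, and \eqref{eq:half} follows from $d_X(p(y),q(y))\leq\frac12$.
\end{proof}

Our set of letters is
$$A:=\big((F\backslash\Lambda)\times\BN\big)\sqcup\{-1,-2,\dots\}.$$
We identify $(F,n)$ with the integer $n$, so that $\BZ\subseteq A$.
For $\lambda\in\Lambda$, put
$$\lambda\cdot(z,n):=(\lambda\cdot z,n)\quad\text{and}\quad c(\lambda,(z,n)):=c(\lambda,z),$$
and for a negative integer $a$, put $\lambda\cdot a:=a$ and $c(\lambda,a):=1$.
The cocycle identity in \eqref{eq:cocycle} then holds on all of $A$.

We need three more kinds of maps on letters.
Let $\Gamma$ act faithfully on the negative integers, fixing all other letters.
Let $\sigma$ send $n$ to $n+1$ $(n\in\BZ)$, fixing all other letters.
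Let $j:A\setminus\{0\}\to A$ be the bijection which sends $n$ to $n-1$ for $n\geq1$ and fixes all other letters.

\medskip

Each symbol in $\Sigma$ now defines a map $T\to T$.
For $\rho\in S_\Gamma\cup\{\sigma^{\pm1}\}$, set
$$\rho(\ew):=\ew,\qquad \rho(aw):=\rho(a)\,w .$$
Next, set
$$\tau(\ew):=0,\quad\tau(0):=\ew,\quad \tau(aw):=0\,j(a)\,w\ \ (a\neq0),\quad \tau(0aw):=j^{-1}(a)\,w .$$
These maps are automorphisms of the tree $T$.
The map $\tau$ is an involution which flips the edge between $\ew$ and $0$, and so exchanges $T_0$ with its complement.

Finally, let $s\in S_\Lambda$.
By \eqref{eq:half}, $c(s,a)$ is $1$, $x_r$ or $x_r^{-1}$ for some $r\in\Sigma$.
Let $s|_a$ stand for the identity map, $r$ or $\bar r$, respectively, and set
\begin{equation}\label{eq:rec}
s(\ew):=\ew,\qquad s(aw):=(s\cdot a)\ s|_a(w).
\end{equation}
This defines all the maps $s\in S_\Lambda$ simultaneously, by induction on the length of the word to which they are applied.

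The same induction gives $\bar s(s(v))=v$ for all $s\in\Sigma$ and $v\in T$.
Indeed, for $s\in S_\Lambda$ we have $c(\bar s,s\cdot a)=c(s,a)^{-1}$, so $\bar s(s(aw))$ equals either $aw$ or $a\,\bar r(r(w))$ for some $r\in\Sigma$.
Thus every $s\in\Sigma$ is a permutation of $T$, with inverse $\bar s$.

\begin{defn}
$G$ is the group of permutations of $T$ generated by $\Sigma$, with the corresponding word length, and $\kappa:F\to G$ is the surjective homomorphism with $\kappa(x_s)=s$ $(s\in\Sigma)$.
\end{defn}

By the cocycle identity, the formulas
\begin{equation}\label{eq:Lambda}
\lambda(\ew)=\ew,\qquad\lambda(aw)=(\lambda\cdot a)\ \kappa(c(\lambda,a))(w)
\end{equation}
define an action of $\Lambda$ on $T$.
It extends \eqref{eq:rec} and is faithful.
In this way $\Lambda$ is a subgroup of $G$, and clearly so is $\Gamma$.
Observe that $f\in F$ gives rise to two elements of $G$, namely $f\in\Lambda$ itself and $\kappa(f)$.

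\medskip

For $g\in G$, let $\iota(g)$ be the permutation of $T$ which sends $0w$ to $0\,g(w)$ and fixes every point outside $T_0$.

\begin{lem}\label{lem:iota}
$\iota(\kappa(f))=f\sigma f^{-1}\sigma^{-1}$ for every $f\in F$.
Hence $\iota(G)$ is a subgroup of $G$ contained in $\Lambda\cdot\sigma\Lambda\sigma^{-1}$.
\end{lem}

\begin{proof}
By \eqref{eq:cocycle} and \eqref{eq:Lambda}, $f(nw)=n\,\kappa(f)(w)$ for $n\geq0$, and $f(nw)=nw$ for $n<0$.
The permutation $\sigma f\sigma^{-1}$ has the same description, with $n\geq 1$ and $n<1$ instead.
The complement of $\bigcup_{n\in\BZ}T_n$ is preserved by $f$ and fixed pointwise by $\sigma$, so $f$ and $\sigma f\sigma^{-1}$ agree there.
Thus $f=\iota(\kappa(f))\,\sigma f\sigma^{-1}$.
\end{proof}

The next lemma is the heart of the growth estimate.
It says that, away from a finite part of the tree, an element of $G$ acts through elements of about half its length.

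\begin{lem}\label{lem:contract}
For every $m\geq1$ there is a finite set $D_m\subseteq T$ with the following property.
If $|g|\leq m$ and $v\notin D_m$, then there are a non-empty prefix $u$ of $v$, a word $u'\neq\ew$ and $h\in G$ with $|h|\leq \frac m2+1$ such that
\begin{equation}\label{eq:section}
g(uw)=u'\,h(w)\qquad(w\in T).
\end{equation}
\end{lem}

\begin{proof}
A \emph{move} from a letter $a$ to a letter $a'$, with \emph{label} $f\in F$, is one of the following:
\begin{itemize}
\item $a'=s\cdot a$ and $f=c(s,a)$, for some $s\in S_\Lambda$;
\item $a'=\rho(a)$ and $f=1$, for some $\rho\in S_\Gamma\cup\{\mathrm{id},\sigma^{\pm1},j^{\pm1}\}$ defined at $a$.
\end{itemize}
Let $z(a)\in F\backslash\Lambda$ be the first coordinate of $a$, with $z(a):=F$ for negative $a$.
The maps $\rho$ above send integers to integers and fix the other letters.
So for every move there is $\lambda\in S_\Lambda\cup\{1\}$ with $z(a')=\lambda\cdot z(a)$ and $f=c(\lambda,z(a))$.
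By \eqref{eq:cocycle} and \eqref{eq:half}, the labels $f_1,\dots,f_k$ of $k$ consecutive moves therefore satisfy
\begin{equation}\label{eq:labels}
|f_k\cdots f_1|_F\leq \tfrac k2+1 .
\end{equation}

Call $s\in\Sigma$ \emph{regular} at a word $u\neq\ew$ if there are a word $u'\neq\ew$ and a move from the last letter of $u$ to the last letter of $u'$, with label $f$, such that $s(uw)=u'\,\kappa(f)(w)$ for all $w\in T$.
In this case $s(T_u)=T_{u'}$.
We claim:
\begin{enumerate}
\item[(i)] if $s$ is not regular at $u$, then $u$ ends with the letter $0$;
\item[(ii)] a word has at most one non-empty prefix at which $s$ is not regular.
\end{enumerate}
By their definitions, the elements of $S_\Gamma\cup\{\sigma^{\pm1}\}$ are regular at every non-empty word, and $\tau$ is regular except at the one-letter word $0$.
An element $s\in S_\Lambda$ is regular at all one-letter words.
It is regular at $au$, with $u\neq \ew$, whenever $s|_a$ is the identity or is regular at $u$.
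Both claims follow by induction on the length of the word.

Let $A_m$ be the set of letters from which $0$ can be reached in at most $m$ moves.
It is finite, because the moves are given by finitely many injective maps.
Let $D_m$ be the set of words of length at most $m$ over $A_m$.

Write $g=s_k\cdots s_1$ with $k\leq m$ and $s_i\in\Sigma$.
Say that a non-empty word $u_0$ \emph{survives} if $s_1$ is regular at $u_0$, with $s_1(T_{u_0})=T_{u_1}$, then $s_2$ is regular at $u_1$, and so on up to $s_k$.
By \eqref{eq:labels}, a surviving word satisfies \eqref{eq:section} with $|h|\leq \frac m2+1$.
It remains to find a surviving prefix of $v\notin D_m$.

If $v$ has a letter outside $A_m$, the prefix ending with this letter survives, by (i).
Otherwise, $v$ has at least $m+1$ non-empty prefixes.
The cones at those prefixes which have survived the first $i$ steps are carried by $s_i\cdots s_1$ to strictly nested cones, that is, to the cones at distinct prefixes of a single word.
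By (ii), at most one prefix is lost at each step, so at least one survives.
\end{proof}

\section{Subexponential distortion and bounded generation}

We measure how $G$ distorts both distances and boundaries in $T$.
For the latter, set
$$N(g):=\sup_{v\neq\ew}|\partial(gT_v)|\qquad\text{and}\qquad N_m:=\max_{|g|\leq m}N(g).$$

\begin{lem}\label{lem:gen}
For $g\in G$ and $v,w\in T$, the following hold.

\smallskip\noindent
(a) $|g(v)|\leq|v|+|g|$ and $d(gv,gw)\leq d(v,w)+2|g|$.

\smallskip\noindent
(b) $1\leq N(g)\leq 2^{|g|}$.
In particular, $G$ preserves the family of sets with finite boundary.
\end{lem}

\begin{proof}
(a) It suffices to treat a generator $s$.
Both inequalities are clear unless $s\in S_\Lambda$.
In that case the first follows from \eqref{eq:rec} by induction on $|v|$.
For the second, we use induction on $|v|+|w|$.
If $v=av_1$ and $w=aw_1$ begin with the same letter, then
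$$d(sv,sw)=d\big(s|_a(v_1),s|_a(w_1)\big)\leq d(v,w)+2.$$
Otherwise, $d(sv,sw)\leq|s(v)|+|s(w)|\leq|v|+|w|+2=d(v,w)+2$.

\smallskip\noindent
(b) The lower bound is obvious.
By \eqref{eq:subadd}, it suffices to show that $|\partial(sT_v)|\leq2$ for $s\in\Sigma$ and $v\neq \ew$.
For a tree automorphism this number is $1$.
Let $s\in S_\Lambda$, and use induction on $|v|$.
If $v$ is a letter, then $sT_v$ is a cone.
If $v=av_1$ with $v_1\neq\ew$, then $sT_v=(s\cdot a)Y$, where $Y:=s|_a(T_{v_1})$.
When $s|_a\in S_\Lambda$, we have $\ew\notin Y$, and $|\partial Y|\leq2$ by induction.
In the other cases, $|\partial Y|=1$.
Now apply \eqref{eq:prefix}.
\end{proof}

\begin{prop}\label{prop:subexp}
$\lim_m\frac1m\log N_m=0$.
\end{prop}

\begin{proof}
Inequality \eqref{eq:subadd} gives $N_{m+n}\leq N_mN_n$.
So the limit, say $\omega$, exists and lies in $[0,\log2]$.
Fix an even $m$, and put
$$K:=N_{m/2+1}+1\geq2\qquad\text{and}\qquad C:=2^m|D_m|.$$
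Let $|g|\leq m$.
If $v\notin D_m$, write $v=uv_1$ with $u$ as in Lemma \ref{lem:contract}.
Then $gT_v=u'\,h(T_{v_1})$, and \eqref{eq:prefix} gives $|\partial(gT_v)|\leq K$.
If $v\in D_m$, we still have $|\partial(gT_v)|\leq 2^m$.
Hence, by \eqref{eq:subadd},
$$|\partial(gY)|\ \leq\ K|\partial Y|+C$$
for every set $Y$ with finite boundary.
As $K\geq2$, this implies $|\partial(gY)|+C\leq K(|\partial Y|+C)$.
Iterating $k$ times, we get $N_{km}\leq K^k(1+C)$.
Letting $k\to\infty$ yields
$$\omega\ \leq\ \tfrac1m\log\big(N_{m/2+1}+1\big).$$
The right hand side tends to $\omega/2$ as $m\to\infty$.
Therefore $\omega=0$.
\end{proof}

We turn to the algebraic structure of $G$.

\begin{lem}\label{lem:trans}
For every word $v\neq\ew$ there is $h\in G$ with $hT_{-1}=T_v$.
If $|v|\geq2$, one can take $h$ in $B:=\iota(G)\tau\cup\tau\iota(G)\tau$.
\end{lem}

\begin{proof}
For every letter $a$ there is $k_a\in G$ with $k_a(0w)=aw$ $(w\in T)$.
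Indeed, $a=\lambda\cdot n$ for some $\lambda\in\Lambda$ and $n\in\BZ$, and by \eqref{eq:Lambda} we may take
$$k_a:=\lambda\,\sigma^n\,\iota\big(\kappa(c(\lambda,n))\big)^{-1}.$$
Then $k_a\sigma T_{-1}=T_a$.
Next, $\tau(w)=0w$ for $w\in T_{-1}$.
So if $h_1T_{-1}=T_{v_1}$, then $\iota(h_1)\tau T_{-1}=T_{0v_1}$ and $k_a\iota(h_1)\tau T_{-1}=T_{av_1}$.
The first statement follows by induction.
If $|v|\geq2$, then one of $T_v$ and $\tau T_v$ has the form $T_{0v_1}$ with $v_1\neq\ew$, which gives the second statement.
\end{proof}

\begin{prop}\label{prop:bg}
(a) $G$ is a product of finitely many conjugates of $\Lambda$.

\smallskip\noindent
(b) If $\Lambda$ is perfect, then $G$ is simple.
\end{prop}

\begin{proof}
(a) Let $U:=\bigcup_{n<0}T_n$.
Since $\tau(w)=0w$ for $w\in U$, and $\tau$ is an involution,
\begin{equation}\label{eq:copy}
\tau\iota(g)\tau(w)=g(w)\qquad\text{whenever } w\in U\text{ and } g(w)\in U.
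\end{equation}
If $g\in G$ fixes every point outside $T_{-1}$, then so does $\tau\iota(g)\tau$, and \eqref{eq:copy} gives $g=\tau\iota(g)\tau$.

Let $\Fix$ be the subgroup of $G$ which fixes $T_{-1}$ pointwise.
The involution $\sigma^{-1}\tau\sigma$ exchanges $T_{-1}$ with its complement.
By the previous paragraph, $\Fix$ is therefore contained in a conjugate of $\iota(G)$.

Now let $W:=\{g\in G: gT_{-1}\subseteq U\}$.
By \eqref{eq:copy},
$$W\ \subseteq\ \tau\iota(G)\tau\cdot\Fix .$$
So $W$ lies in a product of two conjugates of $\iota(G)$.
Moreover, $W$ contains $\Lambda$, $\Gamma$, $\sigma^{-1}$ and $\sigma^{-1}\tau$.
Hence $\tau\in W^{-1}W$, and the set $B$ of Lemma \ref{lem:trans} also lies in a product of finitely many conjugates of $\iota(G)$.

Let $g\in G$ be arbitrary.
By Lemma \ref{lem:gen}(b), the set $g^{-1}T_{-1}$ has finite boundary, so it contains a cone $T_v$ with $|v|\geq2$.
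Choose $h\in B$ with $hT_{-1}=T_v$.
Then $gh\in W$.
Thus $G=WB^{-1}$ is a product of finitely many conjugates of $\iota(G)$, and Lemma \ref{lem:iota} completes the proof.

\smallskip\noindent
(b) By part (a), $G$ is perfect.
Let $L$ be a normal subgroup of $G$ containing an element $k\neq1$, and choose $v\in T$ with $k(v)\neq v$.
There is a set $Z$, either a cone or the complement of a cone, which contains $v$ but not $k(v)$.
The set $Y:=Z\setminus k^{-1}Z$ is non-empty, has finite boundary, and is disjoint from $kY$.
It contains a cone, so by Lemma \ref{lem:trans} we may conjugate $k$ and assume that $kT_0\cap T_0=\emptyset$.

Then $k\iota(G)k^{-1}$ commutes with $\iota(G)$.
Consequently $[g,h]=[[g,k],h]\in L$ for all $g,h\in\iota(G)$.
Since $\iota(G)$ is perfect, it is contained in $L$.
The conjugates of $\iota(G)$ generate $G$, so $L=G$.
\end{proof}

\section{An application to fixed points of affine actions}

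Let $\KH$ be the Hilbert space of all functions $\xi:T\to\BC$ for which
$$\|\xi\|^2:=|\xi(\ew)|^2+\sum_{v\neq\ew}|\xi(v)-\xi(v^-)|^2$$
is finite.
The functions $1_{T_v}$ $(v\in T)$ form an orthonormal basis of $\KH$.
One of them is the constant function $1_T$.
Put $\pi(g)\xi:=\xi\circ g^{-1}$.

\begin{prop}\label{prop:rep}
(a) $\pi$ is a representation of $G$ on $\KH$ with subexponential growth.

\smallskip\noindent
(b) No $G$-invariant functional $\varphi\in\KH^*$ satisfies $\varphi(1_T)=1$.
\end{prop}

\begin{proof}
(a) For $v\neq\ew$, the path from $g^{-1}(v^-)$ to $g^{-1}(v)$ has at most $1+2|g|$ edges, by Lemma \ref{lem:gen}(a).
It contains the edge $\{u^-,u\}$ exactly when one of its end points lies in $T_u$ and the other does not, that is, when $v\in\partial(gT_u)$.
The Cauchy--Schwarz inequality gives
\begin{align*}
\sum_{v\neq\ew}\big|\xi(g^{-1}v)-\xi(g^{-1}(v^-))\big|^2
&\leq(1+2|g|)\sum_{u\neq\ew}|\partial(gT_u)|\,|\xi(u)-\xi(u^-)|^2\\
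&\leq(1+2|g|)\,N(g)\,\|\xi\|^2 .
\end{align*}
Similarly, $|g^{-1}(\ew)|\leq|g|$ implies $|\xi(g^{-1}\ew)|^2\leq(1+|g|)\|\xi\|^2$.
Hence
$$\|\pi(g)\|^2\ \leq\ (2+3|g|)\,N(g),$$
and Proposition \ref{prop:subexp} applies.

\smallskip\noindent
(b) Suppose that $\varphi$ is such a functional.
Since $1_{T_0}+\pi(\tau)1_{T_0}=1_T$, we have $\varphi(1_{T_0})=\frac12$.
Applying powers of $\sigma$, we get $\varphi(1_{T_n})=\frac12$ for all $n\in\BZ$.
This is impossible, as the vectors $1_{T_n}$ are orthonormal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
Statements (G1) and (G4) are Proposition \ref{prop:bg}.

The representation $\check\pi(g):=\pi(g^{-1})^*$ on the Hilbert space $\KH^*$ has subexponential growth.
It preserves the closed affine hyperplane $\{\varphi:\varphi(1_T)=1\}$, on which it has no fixed point by Proposition \ref{prop:rep}(b).
This is (G2).

Suppose that $G$ satisfies (ST) with some $t>0$.
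Choose $C\geq 1$ such that $\check\pi$ satisfies \eqref{eq:growth}, and let $(f_n)$ be the corresponding sequence.
The trivial representation shows that $\varepsilon_G(f_n)\to1$.
Let $\varphi_0\in\KH^*$ be the evaluation at $\ew$.
Then $\varphi_n:=\sum_gf_n(g)\check\pi(g)\varphi_0$ converges to an invariant functional, while $\varphi_n(1_T)=\varepsilon_G(f_n)\to 1$.
This contradicts Proposition \ref{prop:rep}(b), and proves (G3).
\end{proof}

For Theorem \ref{thm:main} we use the following result of de la Salle \cite{dlS-latt}, which extends the results of Lafforgue (\cite{Laf08} and \cite{Laf09}) to non-uniform lattices:
\begin{quote}
if $k$ is a non-archimedean local field, every lattice in $\SL_3(k)$ has strong Banach property $(T)$. In particular, it has strong property $(T)$, and each of its affine isometric actions on a Banach space of non-trivial type has a fixed point.
\end{quote}

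\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda:=\SL_3(\BF_3[x])$, which is a lattice in $\SL_3(\BF_3((x^{-1})))$.
By Lemma \ref{lem:SL3}, Theorem \ref{thm:embed} applies.
It produces a finitely generated simple group $G$ containing the given countable group.

For an isometric action of $G$ on a metric space and a point $y$, the function $g\mapsto \mathrm{dist}(gy,y)$ is subadditive.
So (G1) has the following consequence:
\begin{equation}\label{eq:bounded}
\text{if the orbits of }\Lambda\text{ are bounded, then so are those of }G.
\end{equation}

\smallskip\noindent
(a) An affine action with uniformly bounded linear part is isometric for an equivalent norm, and an equivalent norm still has non-trivial type.
Thus $\Lambda$ has a fixed point, and the $G$-orbits are bounded by \eqref{eq:bounded}.
In a reflexive space the closed convex hull of an orbit is weakly compact, and the Ryll-Nardzewski theorem gives a fixed point.
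Uniformly convex spaces are reflexive and have non-trivial type.
This proves (F1).

Statement (F2) follows from (F1) and Lemma \ref{lem:rescale}.
Statement (F3) follows from (G2) and (G3).

\smallskip\noindent
(b) Suppose that $\mathcal X$ characterizes one of the two properties.
The group $\Lambda$ has both, so all its isometric actions on members of $\mathcal X$ have bounded orbits.
By \eqref{eq:bounded}, the same is true of $G$.
But $G$ has neither property, by (G3).
\end{proof}

\section{Open questions}

Our examples are simple, and we do not know whether they are finitely presented.

\begin{quest}
Is there a finitely presented group, or a finitely generated residually finite group, with the fixed point property for all uniformly convex spaces but without strong property $(T)$?
\end{quest}

Proposition \ref{prop:subexp} gives no useful rate, whereas (F1) rules out uniformly bounded linear parts.

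\begin{quest}
Can a group satisfying (F1) have an affine action on a Hilbert space, without fixed point, whose linear part has polynomial growth?
\end{quest}

Finally, reflexivity was used to pass from bounded orbits to fixed points.

\begin{quest}
Do the groups of Theorem \ref{thm:main} have the fixed point property for non-reflexive Banach spaces of non-trivial type?
\end{quest}

\appendix
\section{Some known facts}

We include proofs of three auxiliary facts, none of which is new.
The first is an equivariant form of the injectivity of trees as metric spaces (compare \cite{Lang}).

\begin{lem}\label{lem:retract}
Let $F$ be a free subgroup of finite rank in a group $\Lambda$, and let $X$ be its Cayley tree, with edges of length one.
Let $\delta$ be a left invariant metric on $\Lambda$ with $d_X\leq\delta$ on $F\times F$.
Then there is an $F$-equivariant $1$-Lipschitz map $p:(\Lambda,\delta)\to X$ which is the identity on $F$.
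\end{lem}

\begin{proof}
For $y\in\Lambda$ and $z\in X$, put
$$u_y(z):=\sup_{f\in F}\big(d_X(z,f)-\delta(y,f)\big).$$
Then $u_y$ is $1$-Lipschitz and $|u_y(z)-d_X(z,1)|\leq\delta(y,1)$.
So $u_y$ attains its minimum $m_y$ at some point $p=p(y)$.
We claim that
\begin{equation}\label{eq:cone}
u_y(z)=m_y+d_X(z,p(y))\qquad(z\in X).
\end{equation}

Let $z\neq p$, and let $F_+$ be the set of vertices outside the component of $X\setminus\{p\}$ containing $z$.
Move from $p$ towards $z$ by a small distance $\eta>0$, meeting no vertex.
The distance to a vertex $f$ increases by $\eta$ if $f\in F_+$, and decreases by $\eta$ otherwise.
Since $u_y$ cannot drop below $m_y$, and $\eta$ is arbitrarily small,
$$\sup_{f\in F_+}\big(d_X(p,f)-\delta(y,f)\big)=m_y.$$
For $f\in F_+$ we have $d_X(z,f)=d_X(z,p)+d_X(p,f)$, and \eqref{eq:cone} follows.

In particular, the minimum point is unique, so $p$ is equivariant.
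For $y\in F$ we have $u_y=d_X(\cdot,y)$, so $p(y)=y$.
Finally, $|u_y-u_{y'}|\leq\delta(y,y')$.
Evaluating at $p(y)$ and at $p(y')$, and using \eqref{eq:cone}, we get
$$d_X(p(y),p(y'))+|m_y-m_{y'}|\leq\delta(y,y').\qedhere$$
\end{proof}

\begin{lem}\label{lem:SL3}
The group $\SL_3(\BF_3[x])$ is finitely generated and perfect, and it has an undistorted free subgroup of rank two.
\end{lem}

\begin{proof}
Since $\BF_3[x]$ is Euclidean, the group is generated by the elementary matrices $e_{ik}(r)=1+rE_{ik}$.
The relations $[e_{ik}(r),e_{kl}(r')]=e_{il}(rr')$, for distinct $i,k,l$, show that it is perfect and is generated by the matrices $e_{ik}(1)$ and $e_{ik}(x)$.

In an alternating product of $n$ factors $e_{12}(\pm x)$ and $e_{21}(\pm x)$, the coefficient of $x^n$ is, up to sign, an alternating product of $E_{12}$ and $E_{21}$.
So the product has degree exactly $n$.
The degree is subadditive on the whole group.
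Hence $e_{12}(x)$ and $e_{21}(x)$ generate an undistorted copy of $\BZ/3*\BZ/3$.
This group has a non-abelian free subgroup of finite index, and two elements of a basis of the latter generate the required subgroup.
\end{proof}

The last fact is proved by the usual rescaling argument (see \cite{Gro} and \cite{dlS-loc}).

\begin{lem}\label{lem:rescale}
Let $G$ be a group with a finite symmetric generating set $S$.
Suppose that every affine action of $G$ on a Hilbert space with uniformly bounded linear part has a fixed point.
Then $G$ satisfies (F2).
\end{lem}

\begin{proof}
Otherwise, for some $C$ and every $n\geq1$, there is an affine action $\alpha_n$ on a Hilbert space, without fixed point, whose linear part is bounded by $Ce^{|g|/n}$.
Put $\delta_n(y):=\max_{s\in S}\|\alpha_n(s)y-y\|$.
There is a point $y_n$ such that
$$\delta_n(y)\geq\tfrac12\delta_n(y_n)\qquad\text{whenever }\|y-y_n\|\leq n\,\delta_n(y_n).$$
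For if not, repeatedly halving $\delta_n$ would produce a Cauchy sequence converging to a fixed point.

Take $y_n$ as the origin, and rescale so that $\delta_n(y_n)=1$.
The actions $\alpha_n$ then induce an affine action on an ultraproduct of the Hilbert spaces, along a free ultrafilter.
Its linear part is bounded by $C$, and every point is moved by at least $\frac12$ by some $s\in S$.
This contradicts the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFGM} U. Bader, A. Furman, T. Gelander and N. Monod, Property (T) and rigidity for actions on Banach spaces, Acta Math. 198 (2007), 57--105.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge Univ. Press, 2008.

\bibitem{BFH} A. Brown, D. Fisher and S. Hurtado, Zimmer's conjecture: subexponential growth, measure rigidity, and strong property (T), Ann. of Math. 196 (2022), 891--940.

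\bibitem{CF} D. Calegari and M. Freedman, Distortion in transformation groups (with an appendix by Y. de Cornulier), Geom. Topol. 10 (2006), 267--293.

\bibitem{CLN} X. Chen, A. T.-M. Lau and C.-K. Ng, A property for locally convex $^*$-algebras related to Property (T) and character amenability, Studia Math. 227 (2015).

\bibitem{Eps} D. B. A. Epstein, The simplicity of certain groups of homeomorphisms, Compositio Math. 22 (1970), 165--173.

\bibitem{Gri} R. I. Grigorchuk, Degrees of growth of finitely generated groups and the theory of invariant means, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984), 939--985.

\bibitem{Gro} M. Gromov, Random walk in random groups, Geom. Funct. Anal. 13 (2003), 73--146.

\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, Embedding theorems for groups, J. London Math. Soc. 24 (1949), 247--254.

\bibitem{dLdlS} T. de Laat and M. de la Salle, Actions of higher rank groups on uniformly convex Banach spaces, preprint (2023).

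\bibitem{Laf08} V. Lafforgue, Un renforcement de la propri\'et\'e (T), Duke Math. J. 143 (2008), 559--602.

\bibitem{Laf09} V. Lafforgue, Propri\'et\'e (T) renforc\'ee banachique et transformation de Fourier rapide, J. Topol. Anal. 1 (2009), 191--206.

\bibitem{Lang} U. Lang, Injective hulls of certain discrete metric spaces and groups, J. Topol. Anal. 5 (2013), 297--331.

\bibitem{Mat} J. N. Mather, The vanishing of the homology of certain groups of homeomorphisms, Topology 10 (1971), 297--298.

\bibitem{Nek} V. Nekrashevych, \emph{Self-Similar Groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

\bibitem{Opp17} I. Oppenheim, Averaged projections, angles between groups and strengthening of Banach property (T), Math. Ann. 367 (2017), 623--666.

\bibitem{Opp23} I. Oppenheim, Banach property (T) for $\SL_n(\BZ)$ and its applications, Invent. Math. 234 (2023).

\bibitem{dlS-loc} M. de la Salle, A local characterization of Kazhdan projections and applications, Comment. Math. Helv. 94 (2019).

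\bibitem{dlS-latt} M. de la Salle, Strong property (T) for higher-rank lattices, Acta Math. 223 (2019), 151--193.

\bibitem{Sha} Y. Shalom, Bounded generation and Kazhdan's property (T), Publ. Math. IH\'ES 90 (1999), 145--168.

\bibitem{Yu} G. Yu, Hyperbolic groups admit proper affine isometric actions on $\ell^p$-spaces, Geom. Funct. Anal. 15 (2005), 1144--1151.

\end{thebibliography}

\end{document}
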